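# Probabilistic bisimilarity, one ball at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forejt, Jančar, Kiefer and Worrell reduced bisimilarity of probabilistic pushdown automata to bisimilarity of ordinary pushdown automata in exponential time. We give a different reduction with a short, self-contained proof. A distribution becomes an urn, and the new automaton draws a ball and either keeps it or draws the next one. The reduction adds two actions and no control states. Unlike the original, it is also valid for the simulation preorder.

## 1. The theorem and what is new

The central result of Forejt, Jančar, Kiefer and Worrell on probabilistic pushdown automata (pPDA) is the following.

**Theorem 1** ([1, Section 3]). *From a pPDA Δ one can construct in exponential time an ordinary pushdown automaton Δ° such that two configurations of Δ are bisimilar in Δ if and only if they are bisimilar in Δ°. If Δ has a single control state, so does Δ°.*

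They deduce that bisimilarity is decidable for pPDA and is in 3-EXPTIME for single-state pPDA. For the latter class, decidability was known from [3]. Combining the reduction with a purpose-built algorithm, they also obtain an EXPTIME bound for probabilistic visibly pushdown automata.

**Previous proofs.** The simplest proof I know is in the journal version [2, Section 3], which uses the same construction as [1]. A probabilistic step becomes three ordinary steps:

1. Choose a distribution $d$.
2. Announce a number $w$ and choose a subset $T$ of the support with $d(T)\ge w$.
3. Choose an element of $T$.

Correctness is proved by a simultaneous induction on three statements. They relate the $k$-th approximant of bisimilarity on states, subsets and distributions to the approximants of levels $3k$, $3k+1$ and $3k+2$ in the new system. One then passes to the limit.

**What is new.** The old construction encodes a criterion for two distributions to be equivalent, namely a family of inequalities over subsets. Its proof must translate to and from that criterion. Our construction pairs off equally likely outcomes one at a time, so no such translation is needed.

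| | [1, 2] | This paper |
|---|---|---|
| Auxiliary states | two kinds | one kind |
| New actions | one per subset probability, plus one | two |
| Comparing distributions | inequalities over all subsets | remove one matched pair |
| Correctness | approximants, then a limit | extend or restrict a relation |
| Valid for simulation | no (Section 5) | yes |

The proof of Theorem 1 uses no outside result. All three consequences above then follow from the corresponding non-probabilistic theorems, and the visibly pushdown case no longer needs its own algorithm.

**Credit.** Comparing distributions by matching their mass goes back to Jonsson and Larsen [4]. Multisets were used to describe probabilistic bisimulation by de Frutos Escrig, Palomino and Fábregas [5]. Storing auxiliary states in the top stack symbol is taken from [1]. To my knowledge, the reduction below is new.

## 2. Definitions

A *probabilistic transition system* $L$ has a set $S$ of states and transitions $s\xrightarrow{a}d$, where $a$ is an action and $d$ is a probability distribution on $S$. A state may have several transitions with the same action.

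An equivalence relation $R$ on $S$ is a *bisimulation* if, whenever $s\,R\,t$ and $s\xrightarrow{a}d$, there is a transition $t\xrightarrow{a}e$ with $d(C)=e(C)$ for every $R$-class $C$. Two states are *bisimilar* if some bisimulation relates them. A system is *ordinary* if each distribution is concentrated on one state. For ordinary systems this is the usual bisimilarity.

A *pPDA* has finite sets $Q$ of control states, $\Gamma$ of stack symbols and $\Sigma$ of actions. It has finitely many rules $qX\xrightarrow{a}d$, where $d$ is a distribution on $Q\Gamma^{\le2}$. Probabilities are quotients of integers written in binary.

A pPDA generates a system on the *configurations* $Q\Gamma^*$. For each $\gamma\in\Gamma^*$, the rule $qX\xrightarrow{a}d$ gives an $a$-transition from $qX\gamma$ that reaches $x\gamma$ with probability $d(x)$. Configurations with empty stack have no transitions. An ordinary pushdown automaton (PDA) is a pPDA in which every rule has a single outcome.

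## 3. The proof

### Urns

Let $L$ be a system whose probabilities are all multiples of $1/N$. An *urn* is a finite multiset of states, whose elements we call *balls*. We write $s+U$ for the urn $U$ with one more ball $s$. Identify each distribution $d$ with the urn of $N$ balls that contains $N\,d(s)$ copies of each state $s$.

For a relation $R$ on states, write $U\,\overline R\,V$ if the two urns can be *paired off* by $R$. This means that for some $k\ge0$,

$$U=s_1+\dots+s_k,\qquad V=t_1+\dots+t_k,\qquad s_i\,R\,t_i\ \text{ for all } i.$$

Call $R$ a *simulation* if, whenever $s\,R\,t$ and $s\xrightarrow{a}U$, there is a transition $t\xrightarrow{a}V$ with $U\,\overline R\,V$. For ordinary systems this is the usual notion. The *simulation preorder* is the union of all simulations.

If $R$ is an equivalence, two urns can be paired off exactly when they have equally many balls in each class. Hence **a bisimulation is precisely a simulation that is an equivalence.**

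### The construction

The ordinary system $L^\circ$ has the states of $L$ and new states $\langle s,U\rangle$, read as "ball $s$ in hand, $U$ still in the urn". With two fresh actions, its transitions are

$$
\begin{aligned}
r&\xrightarrow{\ a\ }\langle s,U\rangle\quad\text{whenever } r\xrightarrow{a}s+U\text{ in }L, &&(1)\\
\langle r,\,s+U\rangle&\xrightarrow{\mathsf{next}}\langle s,U\rangle, &&(2)\\
\langle s,U\rangle&\xrightarrow{\mathsf{keep}}s. &&(3)
\end{aligned}
$$

**Lemma 2.** *The simulations of $L$ are exactly the restrictions to $S$ of the simulations of $L^\circ$. The same holds for bisimulations.*

*Proof.* **Extension.** Let $R$ be a simulation of $L$. Extend it to a relation $R^\circ$ by declaring

$$\langle s,U\rangle\;R^\circ\;\langle t,V\rangle\quad\text{iff}\quad s\,R\,t\ \text{ and }\ U\,\overline R\,V.$$

Take a pair in $R^\circ$ and a move of its left state. A move (1) or (2) draws a ball $s$ from an urn $s+U$. With the same action, the right state can draw from an urn that pairs off with $s+U$. For (1) this holds because $R$ is a simulation, and for (2) by the definition of $R^\circ$. Answer by drawing the partner of $s$. The remaining balls are still paired, so the resulting states are related. A $\mathsf{keep}$ move is answered by $\mathsf{keep}$. Thus $R^\circ$ is a simulation. If $R$ is an equivalence, so are $\overline R$ and $R^\circ$.

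**Restriction.** Now let $R^\circ$ be any simulation of $L^\circ$, and let $R$ be its restriction to $S$. We show by induction on $|U|$ that

$$\langle s,U\rangle\;R^\circ\;\langle t,V\rangle\ \text{ and }\ |U|=|V|\quad\Longrightarrow\quad (s+U)\;\overline R\;(t+V).\tag{$*$}$$

The $\mathsf{keep}$ move gives $s\,R\,t$, which suffices if $U$ is empty. Otherwise write $U=s'+U'$. The $\mathsf{next}$ move to $\langle s',U'\rangle$ has an answer $\langle t',V'\rangle$ with $V=t'+V'$. The induction hypothesis gives $U\,\overline R\,V$, and $(*)$ follows.

Suppose $r\,R\,r'$ and $r\xrightarrow{a}s+U$ in $L$. The move $r\xrightarrow{a}\langle s,U\rangle$ has an answer $r'\xrightarrow{a}\langle t,V\rangle$, which comes from a transition $r'\xrightarrow{a}t+V$ of $L$. Both $s+U$ and $t+V$ have $N$ balls, so $(*)$ pairs them off. Thus $R$ is a simulation. If $R^\circ$ is an equivalence, so is $R$. ∎

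### Proof of Theorem 1

Let Δ have size $n$ and generate the system $L$. Let $N\le2^n$ be the least common denominator of its probabilities. Regard the right-hand side of each rule as an urn of $N$ balls from $Q\Gamma^{\le2}$.

The PDA Δ° has the same control states as Δ. Fix one of them, $q_0$. Add a stack symbol $[x,U]$ whenever $x+U$ is a sub-multiset of some right-hand side. The rules of Δ° are

$$
\begin{aligned}
qX&\xrightarrow{\ a\ }q_0[x,U]\quad\text{whenever } qX\xrightarrow{a}x+U\text{ in }\Delta,\\
q_0[y,\,x+U]&\xrightarrow{\mathsf{next}}q_0[x,U],\\
q_0[x,U]&\xrightarrow{\mathsf{keep}}x.
\end{aligned}
$$

*Correctness.* Map each configuration of Δ to itself. For $\gamma\in\Gamma^*$, map $q_0[x,U]\gamma$ to $\langle x\gamma,U\gamma\rangle$, where $U\gamma$ is $U$ with $\gamma$ appended to every ball. The rules copy (1)–(3), so for each action this map sends the successors of a configuration onto the successors of its image in $L^\circ$. Each of these configurations is therefore bisimilar to its image.

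It follows that two configurations of Δ are bisimilar in Δ° iff they are bisimilar in $L^\circ$. By Lemma 2, this holds iff they are bisimilar in $L$. The same argument applies to the simulation preorder.

*Size.* There are at most $n$ right-hand sides, each with at most $n$ distinct balls. A sub-multiset is specified by its multiplicities, so each right-hand side has at most $(N+1)^n$ sub-multisets. Hence there are at most

$$n^2(N+1)^n=2^{O(n^2)}$$

new symbols, each with at most $n+1$ rules. Enumerating the multiplicity vectors constructs Δ° in time $2^{O(n^2)}$. ∎

The size bound is the reason for drawing balls one at a time. Listing all $N$ balls at once could require doubly exponentially many orderings, whereas our automaton remembers only the ball in hand and the remaining multiplicities.

## 4. Consequences

A pPDA is *visibly pushdown* if every action has a type $\tau\in\{0,1,2\}$ and all outcomes of rules with that action lie in $Q\Gamma^{\tau}$.

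We use three published results about **ordinary** automata. The first two are also the ones used in [1].

- **(A)** Bisimilarity of PDA without ε-transitions is decidable (Sénizergues [6]).
- **(B)** Bisimilarity of single-state PDA is in 2-EXPTIME (Burkart, Caucal and Steffen [7], with an explicit proof by Jančar [8]).
- **(C)** Bisimilarity and the simulation preorder of visibly pushdown PDA are EXPTIME-complete. With $m$ control states, $k$ stack symbols and $\ell$ actions, both can be decided for configurations $pX,qY$ in time $k^{O(1)}2^{O(m^2\ell)}$ (Srba [9, Theorem 3.3 and the bound at the end of its proof]).

**Corollary 3.** *Bisimilarity is decidable for pPDA, and is in 3-EXPTIME for single-state pPDA.*

*Proof.* Apply (A) or (B) to Δ°. ∎

**Corollary 4.** *Bisimilarity and the simulation preorder are EXPTIME-complete for visibly pushdown pPDA.*

*Proof.* Hardness is inherited from the ordinary case.

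For the upper bound, we first reduce to initial stacks of height one. Pad both stacks at the bottom with a fresh symbol that has no rules, until they have the same height $h\ge1$. This does not change their behaviour.

For the first configuration $pX_1\cdots X_h$, put $p_1=p$ and add fresh control states $p_2,\dots,p_h$. For $2\le i\le h$, add the rule $p_iX_i\xrightarrow{c}p_{i-1}X_{i-1}X_i$, where $c$ is a fresh action of type 2. Then $p_hX_h$ reaches the given configuration by $h-1$ forced $c$-steps. Treat the second configuration likewise, with its own fresh states and the same action $c$. This gives an equivalent instance of polynomial size.

Next, tag each new state in (1) with the type $\tau$ of $a$. Preserve the tag in (2), and label (3) by $\mathsf{keep}_\tau$. The proof of Lemma 2 is unchanged, except that the extension relates new states only when their tags agree.

Tag the new stack symbols of Δ° in the same way, using tag $\tau$ for sub-multisets of right-hand sides of type $\tau$. Give $\mathsf{keep}_\tau$ type $\tau$ and every other action type 1. Then Δ° is visibly pushdown. It has no new control states, four new actions and exponentially many stack symbols, so the bound in (C) is singly exponential. ∎

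## 5. Remarks

**Our simulations are the standard ones.** The usual definition [4] compares distributions $d$ and $e$ by asking for a joint distribution $\omega$ supported in $R$ with marginals $d$ and $e$. A pairing of the urns gives such an $\omega$, with mass $1/N$ for each pair. Conversely, $N\omega$ is a nonnegative matrix supported in $R$ with integer row and column sums. By the integral flow theorem, there is a nonnegative integer matrix supported in $R$ with the same sums, and this matrix is a pairing. Theorem 1 does not need this fact.

**The earlier reduction is not valid for simulation.** Let $x$ have a $b$-loop, let $y$ have no transitions, and let

$$r\xrightarrow{a}\tfrac23x+\tfrac13y,\qquad r'\xrightarrow{a}\tfrac13x+\tfrac23y.$$

Then $r'$ does not simulate $r$. After the translation of [1, 2] it does, because every choice of a subset can be answered by the full support $\{x,y\}$. In our translation, $r$ can draw $x$ twice and $r'$ cannot.

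**Scope.** We have reproved Theorem 1 in full, together with every bound that [1] derives from its reduction. The one-counter PSPACE bound and the hardness results for fully probabilistic automata in [1] are separate theorems that do not use the reduction, and they are not treated here. Neither is the later 2-EXPTIME bound for single-state pPDA, which [2] obtains by modifying the algorithm of [8].

Outside the statement of the theorem, [1] also notes that its construction is polynomial when supports have bounded size. Ours is polynomial in that case if $N$ is also polynomially bounded, but not in general. None of the results above depends on this.
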